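\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\rnz}{{\mathbb R^{n+1}_+}}
\newcommand{\zz}{\mathbb Z}
\newcommand{\nn}{\mathbb N}
\newcommand{\ca}{\mathcal A}
\newcommand{\cs}{\mathcal S}
\newcommand{\cd}{\mathcal D}
\newcommand{\cl}{\mathcal L}
\newcommand{\oz}{\omega}
\newcommand{\ez}{\epsilon}
\newcommand{\az}{\alpha}
\newcommand{\lz}{\lambda}
\newcommand{\sz}{\sigma}
\newcommand{\fz}{\infty}
\newcommand{\ls}{\lesssim}
\newcommand{\wz}{\widetilde}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{assA}{Assumption (A)}
\numberwithin{equation}{section}

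\begin{document}

\title{\bf A short proof of the duality and the molecular
characterization of Orlicz-Hardy spaces associated with
elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L=-\mathrm{div}(A\nabla)$ be elliptic with bounded measurable
complex coefficients, and let $\oz$ be a concave Orlicz function of
strictly critical lower type $p_\oz\in(0,1]$. Jiang and Yang proved
that the Orlicz-Hardy space $H_{\oz,L}(\rn)$ has dual
$\BMO_{\rho,L^\ast}(\rn)$, and that it consists exactly of the sums
of molecules in the dual of the latter space. This note gives a short
proof of both statements for the whole range of parameters. A beta
integral writes every molecule as an average of functions
$(I-e^{-\sz^2L})^Mu$, on which a BMO functional is controlled by
definition. As a result, neither the resolvent description of BMO nor
a Carleson measure estimate is needed, and the Calder\'on reproducing
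formula is used only in $L^2(\rn)$. The other estimates come from one
weighted inequality and a sorting of dyadic cubes.
\end{abstract}

\section{Introduction}\label{s1}

Much of the usefulness of the Hardy spaces $H^p(\rn)$, $p\in(0,1]$,
rests on two facts. Their duals are described by mean oscillation
\cite{fs}, and their elements are sums of atoms or molecules
\cite{tw}. Str\"omberg \cite{st}, Janson \cite{ja} and Viviani
\cite{v} developed the corresponding theory in which an Orlicz
function $\oz$ replaces the power $t^p$.

Hardy spaces adapted to an operator were first studied under
pointwise heat kernel bounds; see Duong and Yan \cite{dy} and the
references there. Auscher, McIntosh and Russ \cite{amr}, and Hofmann
and Mayboroda \cite{hm}, showed that off-diagonal estimates suffice.
For divergence form operators, the case $p=1$ is treated in
\cite{hm}, other exponents by Hofmann, Mayboroda and McIntosh
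\cite{hmm}, and the Orlicz case by Jiang and Yang \cite{jy}. The
monograph \cite{ae} gives a recent account of adapted $H^p$ spaces.

Let us describe the setting of \cite{jy}. Let $A$ be a bounded
measurable complex $n\times n$ matrix function with
$\mathrm{Re}\,\langle A\xi,\xi\rangle\ge\lz_A|\xi|^2$ for some
$\lz_A>0$ and all $\xi\in\mathbb C^n$, and let
$L\equiv-\mathrm{div}(A\nabla)$. For $f\in L^2(\rn)$, put
\[
 \cs_Lf(x)\equiv\left(\iint_{|x-y|<t}|t^2Le^{-t^2L}f(y)|^2
 \,\frac{dy\,dt}{t^{n+1}}\right)^{1/2}.
\]
The space $H_{\oz,L}(\rn)$ is obtained by completion with respect to
$\|\cs_Lf\|_{L(\oz)}$. Let $\rho(t)\equiv t^{-1}/\oz^{-1}(t^{-1})$.
The main result of \cite{jy}, contained in its Theorems 4.1 and 5.1,
is that
\begin{equation}\label{main}
 (H_{\oz,L}(\rn))^\ast=\BMO^M_{\rho,L^\ast}(\rn)
 \quad\text{and}\quad
 H_{\oz,L}(\rn)=H^{q,M,\ez}_{\oz,L}(\rn)
\end{equation}
whenever $M>\frac n2(\frac1{p_\oz}-\frac12)$,
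$\ez>n(\frac1{p_\oz}-\frac1{p_\oz^+})$ and $q\in(p_L,\wz p_L)$. The
last space consists of the sums of $(\oz,q,M,\ez)$-molecules in the
dual of BMO; all definitions are recalled below. We prove
\eqref{main} under exactly these hypotheses. The maximal function and
Poisson characterizations and the other results that \cite{jy} goes
on to derive are not reproved here.

The proof in \cite{jy} first extends the atomic decomposition of tent
spaces \cite{cms} to the Orlicz setting, using points of global
density and Whitney coverings, and studies its convergence. The
duality then needs three more results, for which the reader is
referred to \cite[Lemmas 8.1, 8.3 and 8.4]{hm}. They are the
equivalence of the semigroup and resolvent definitions of BMO, a
Carleson measure estimate, and a Calder\'on formula for the pairing of
a functional with molecules of a higher order $\wz M$. As far as we
know, later treatments of the Orlicz case, such as
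\cite{jy2,lyy,yy}, keep this scheme.

Our argument uses none of these results. Its key step is the identity
\begin{equation}\label{beta}
 \az=\frac1{M!}\int_0^\fz(I-e^{-sr^2L})^Mu\;e^{-s}\,ds,
 \qquad
 u\equiv\prod_{k=1}^M\left[kI+(r^2L)^{-1}\right]\az .
\end{equation}
The function $u$ is a combination of exactly those functions that the
definition of a molecule controls, and the operator under the integral
is the one that defines BMO. Hence the Cauchy-Schwarz inequality shows
that a BMO functional $g$ is uniformly bounded on molecules. To
estimate $g(f)$ for a test function $f$, we cut the $L^2$ reproducing
formula at a height comparable to $r$. The lower part is a sum of
molecules which converges in the test space itself, so $g$ can be
applied term by term. The upper part behaves like a single molecule
with coefficient $O(r^{n(1/p_\oz-1/2)-2M})$, and so it disappears as
$r\to\fz$.

Several ingredients are borrowed. The sorting of dyadic cubes in
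Proposition \ref{p3.1} is that of Chang and Fefferman \cite{cf}; see
also \cite{fj}. Measuring molecules by weighted norms is classical
\cite{tw}. The operator $\pi$ and its estimation by duality follow
\cite{cms,dy,jy}. Averages of the semigroup in time are used in
\cite{hm} to compare it with the resolvent, and the bound of BMO
functionals on molecules is itself known \cite{hm,hmm}. Bernicot and
Zhao \cite{bz} take functions such as $(I-e^{-r^2L})u$ as their
molecules and pair them directly with BMO. Treating a remainder as one
small atom or molecule is familiar from results on finite
decompositions \cite{msv,hlmmy}. The scalar form of \eqref{beta} is
Euler's beta integral. What we add is its use here, and the
arrangement of the proof that it allows.

Section \ref{s2} records the facts on $L$ that we quote and some
elementary properties of $\oz$. Section \ref{s3} contains the weighted
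inequality and the dyadic decomposition. The duality is proved in
Section \ref{s4} (Theorem \ref{t4.1}), and the molecular
characterization in Section \ref{s5} (Theorem \ref{t5.1}).

We end with some notation. We write $\|\cdot\|_q$ for the norm of
$L^q\equiv L^q(\rn)$, $q'$ for the conjugate exponent, and $\chi_E$
for the indicator of $E$. A ball $B$ has center $x_B$ and radius
$r_B$, and $\theta B\equiv B(x_B,\theta r_B)$. We set
$B_0\equiv B(0,1)$, $U_0(B)\equiv B$ and
$U_j(B)\equiv2^jB\setminus2^{j-1}B$ for $j\ge1$. Constants implied by
$\ls$ may depend on $n$, $L$, $\oz$ and the exponents involved, but
not on functions, balls or scales.

\section{Preliminaries}\label{s2}

\subsection{The operator $L$}

The operator $L$ is closed and injective on $L^2$, with dense domain
and dense range. Let $(p_L,\wz p_L)$ be the interior of the interval
of those $q$ for which $\{e^{-tL}\}_{t>0}$ is uniformly bounded on
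$L^q$. Then $1\le p_L<2<\wz p_L\le\fz$, and for $q$ in this interval
the semigroup is bounded analytic and strongly continuous on $L^q$.
The adjoint $L^\ast$ is an operator of the same kind, with
$p_{L^\ast}=(\wz p_L)'$. For all this, see \cite{a}.

For $b,h\in L^q$, the relation $Lb=h$, or $b=L^{-1}h$, refers to the
generator of the semigroup on $L^q$. It is equivalent to
$b-e^{-tL}b=\int_0^te^{-sL}h\,ds$ for all $t>0$, so its meaning does
not depend on $q$.

For a measurable function $F$ on $\rnz\equiv\rn\times(0,\fz)$, let
\[
 \ca F(x)\equiv\left(\iint_{|x-y|<t}|F(y,t)|^2
 \,\frac{dy\,dt}{t^{n+1}}\right)^{1/2}.
\]
By Fubini's theorem, $\|\ca F\|_2$ is a constant multiple of the norm
of $F$ in $\cl^2\equiv L^2(\rnz,dy\,dt/t)$. For integers $k\ge0$, let
$\psi_k(t)\equiv(t^2L)^ke^{-t^2L}$, and let $\psi_kh$ denote the
function $(y,t)\mapsto\psi_k(t)h(y)$. Put
\[
 \cs_{k,r}h\equiv\ca(\chi_{\{t\le r\}}\psi_kh),
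\]
and note that $\cs_Lh=\ca(\psi_1h)$. A star marks the same objects
built from $L^\ast$. We quote the following standard estimates; see
\cite[Lemmas 2.3--2.6]{hm}, or \cite[Section 2 and Theorem 1.12]{mp}.

\begin{lem}[\cite{a,hm,mp}]\label{l2.1}
Let $p_L<q\le s<\wz p_L$.

{\rm(i)} For each $k\ge0$ there is $c>0$ such that, for all closed
sets $E,E'\subset\rn$, all $t>0$ and all $h\in L^q$ supported in $E$,
\[
 \|\psi_k(t)h\|_{L^s(E')}\ls
 t^{n/s-n/q}e^{-c\dist(E,E')^2/t^2}\|h\|_q .
\]

{\rm(ii)} For each $k\ge1$ and all $h\in L^q$,
$\|\ca(\psi_kh)\|_q\ls\|h\|_q$.
\end{lem}

The duality theorem needs only the case $q=s=2$, that is, the Gaffney
and the quadratic estimates. Other exponents serve only for molecules
with $q\ne2$.

\subsection{Orlicz functions}

For $\oz:(0,\fz)\to(0,\fz)$, let $p_\oz$ be the supremum of those
$a>0$ such that $\oz(st)\le t^a\oz(s)$ for all $s>0$ and
$t\in(0,1)$. Let $p_\oz^+$ be the infimum of those $a>0$ such that
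$\oz(st)\le C_at^a\oz(s)$ for all $s>0$ and $t\ge1$.

\begin{assA}
The function $\oz$ is continuous, strictly increasing and concave,
and $p_\oz\in(0,1]$.
\end{assA}

This is the assumption of \cite{jy}, and it is in force from now on.
We write
\[
 p\equiv p_\oz,\qquad \ez_0\equiv n(1/p-1/p_\oz^+),
\]
and we fix $M\in\nn$ with
\begin{equation}\label{M}
 2M>n(1/p-1/2).
\end{equation}
The function $\oz$ is a subadditive bijection of $(0,\fz)$, which we
extend by $\oz(0)\equiv0$ and $\oz(\fz)\equiv\fz$. By concavity and
the definition of $p$,
\begin{equation}\label{type}
 \oz(st)\le\max\{t^p,t\}\,\oz(s),\qquad s,t>0.
\end{equation}
The space $L(\oz)$ consists of all $h$ with $\int_\rn\oz(|h|)<\fz$,
and
\[
 \|h\|_{L(\oz)}\equiv
 \inf\left\{\kappa>0:\ \int_\rn\oz(|h|/\kappa)\le1\right\}.
\]
By \eqref{type}, $\int\oz(|h|/\kappa)\ls1$ implies
$\|h\|_{L(\oz)}\ls\kappa$. Moreover, $\|\cdot\|_{L(\oz)}^p$ is
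subadditive: if $\kappa_i>\|h_i\|_{L(\oz)}$ and
$\kappa^p=\sum_i\kappa_i^p$, then
$\int\oz(\sum_i|h_i|/\kappa)\le\sum_i(\kappa_i/\kappa)^p=1$.

For a ball $B$, set
\[
 \tau_B\equiv\oz^{-1}(|B|^{-1})=\frac1{|B|\rho(|B|)}.
\]
For a finite or countable family of numbers $\lz_j$ and balls $B_j$,
$j\ge1$, set
\[
 \Lambda(\{\lz_j,B_j\})\equiv\inf\Big\{\kappa>0:\
 \sum_j|B_j|\,\oz(|\lz_j|\tau_{B_j}/\kappa)\le1\Big\}.
\]

\begin{lem}\label{l2.2}
{\rm(i)} For all balls $B$, all $\theta\ge1$ and each $a>p_\oz^+$,
\[
 \theta^{-n/p}\le\frac{\tau_{\theta B}}{\tau_B}\ls\theta^{-n/a}
 \quad\text{and}\quad
 1\le\frac{\rho(|\theta B|)}{\rho(|B|)}\le\theta^{n(1/p-1)}.
\]

{\rm(ii)} We have $\sum_j|\lz_j|\le\Lambda(\{\lz_j,B_j\})$, and
$\Lambda^p$ is countably subadditive under unions of families. If
$\Lambda(\{\lz_j,B_j\})<\fz$, then
$\Lambda(\{\lz_j,B_j\}_{j>J})\to0$ as $J\to\fz$.
\end{lem}

\begin{proof}
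(i) The number $t\equiv\tau_{\theta B}/\tau_B\le1$ satisfies
$\oz(t\tau_B)=\theta^{-n}\oz(\tau_B)$. Hence
$t\le\theta^{-n}\le t^p$ by \eqref{type}, and
$\theta^n\le C_at^{-a}$. It remains to note that
$\rho(|\theta B|)/\rho(|B|)=\theta^{-n}/t$.

(ii) Let $\kappa>\Lambda(\{\lz_j,B_j\})$ and
$s_j\equiv|\lz_j|/\kappa$. Since $|B_j|\oz(\tau_{B_j})=1$, we have
$s_j\le1$, and concavity gives $s_j\le|B_j|\oz(s_j\tau_{B_j})$. Thus
$\sum_js_j\le1$. Subadditivity is proved as for $L(\oz)$. If
$\Lambda$ is finite, then by \eqref{type} the series defining it
converges for every $\kappa>0$, so its tails are eventually at
most $1$.
\end{proof}

\section{Weighted estimates and a dyadic decomposition}\label{s3}

We first put the off-diagonal decay into the form of a weighted
inequality, and then use it to decompose functions on $\rnz$.

Let $r>0$. We call a positive continuous function $w$ an
\emph{$r$-weight}, with constants $(C_w,K)$, if
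\[
 w(x)\le C_w(1+|x-y|/r)^Kw(y),\qquad x,y\in\rn .
\]
Then $1/w$ is an $r$-weight with the same constants. A $1$-weight is
an $r$-weight with $C_w$ replaced by $(1+r)^KC_w$. For a ball $B$, let
\[
 d_B(x)\equiv1+|x-x_B|/r_B .
\]
For $N\ge0$, the function $d_B^N$ is an $r_B$-weight with constants
$(1,N)$.

\begin{lem}\label{l3.1}
Let $q\in(p_L,2]$ and let $w$ be an $r$-weight. Let $T$ be either
$\psi_k(t)$ with $k\ge0$ and $t\le r$, or $\cs_{k,r}$ with $k\ge1$.
Then, for all $h\in L^q$,
\[
 \|wTh\|_q\ls C_w\|wh\|_q ,
\]
where the implicit constant depends on $w$ only through $K$.
\end{lem}

\begin{proof}
For $\mu\in\zz^n$, let $Q_\mu\equiv r(\mu+[0,1)^n)$ and
$h_\mu\equiv h\chi_{Q_\mu}$. We claim that, for some $c>0$,
\begin{equation}\label{od}
 \|Th_\mu\|_{L^q(Q_\nu)}\ls e^{-c|\mu-\nu|^2}\|h_\mu\|_q .
\end{equation}
For $T=\psi_k(t)$, this is Lemma \ref{l2.1}(i). For $T=\cs_{k,r}$ and
$|\mu-\nu|\le2\sqrt n+2$, it is Lemma \ref{l2.1}(ii). In the remaining
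case, $\dist(B(x,t),Q_\mu)\ge r|\mu-\nu|/2$ for $x\in Q_\nu$ and
$t\le r$. So Lemma \ref{l2.1}(i) with $s=2$ gives
\[
 [\cs_{k,r}h_\mu(x)]^2
 \ls\|h_\mu\|_q^2\int_0^rt^{-2n/q}e^{-4c|\mu-\nu|^2r^2/t^2}\,\frac{dt}t
 \ls r^{-2n/q}e^{-2c|\mu-\nu|^2}\|h_\mu\|_q^2,
\]
and \eqref{od} follows by integration over $Q_\nu$. Since $T$ is
sublinear and bounded on $L^q$, we have $|Th|\le\sum_\mu|Th_\mu|$
almost everywhere. Therefore
\[
 \|wTh\|_{L^q(Q_\nu)}\ls
 C_w\sum_\mu(1+|\mu-\nu|)^Ke^{-c|\mu-\nu|^2}\|wh\|_{L^q(Q_\mu)},
\]
and Young's inequality on $\ell^q(\zz^n)$ finishes the proof.
\end{proof}

Let $c_M\equiv2^{M+3}/(M+1)!$. For $F\in\cl^2$, define
\[
 \pi F\equiv c_M\int_0^\fz\psi_{M+1}(t)F(\cdot,t)\,\frac{dt}t .
\]
By Lemma \ref{l2.1}(ii) for $L^\ast$ and $q=2$, the integral converges
weakly in $L^2$, and $\pi:\cl^2\to L^2$ is bounded. Let
$P_r\equiv\sum_{m=0}^{M+1}\psi_m(r)/m!$. Differentiation gives
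$-t\partial_tP_{\sqrt2\,t}=c_M\psi_{M+1}(t)\psi_1(t)$. Since $L$ has
dense domain and range, $P_r$ tends strongly to $I$ as $r\to0$, and to
$0$ as $r\to\fz$. Hence, for $f\in L^2$ and $r>0$,
\begin{equation}\label{cal}
 f=\pi(\psi_1f)
 \quad\text{and}\quad
 f=\pi(\chi_{\{t\le r/\sqrt2\}}\psi_1f)+P_rf .
\end{equation}

The next lemma is the dual form of Lemma \ref{l3.1}.

\begin{lem}\label{l3.2}
Let $q\in[2,\wz p_L)$, let $w$ be an $r$-weight, and let $F\in\cl^2$
vanish for $t>r$. Suppose that a measurable set $G\subset\rn$ and a
number $\gamma>0$ satisfy $|G\cap B(y,t)|\ge\gamma t^n$ whenever
$F(y,t)\ne0$. Then $\pi F$ is in the range of $L^M$, and
\[
 \sum_{k=0}^M\|w(r^2L)^{-k}\pi F\|_q\ls
 \gamma^{-1}C_w\|w\,\ca F\|_{L^q(G)} .
\]
\end{lem}

\begin{proof}
For $0\le k\le M$, consider the weak integrals
\[
 b_k\equiv c_M\int_0^r(t/r)^{2k}\psi_{M+1-k}(t)F(\cdot,t)\,\frac{dt}t
 \in L^2 .
\]
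If $k<M$, then $\langle b_{k+1},r^2L^\ast h\rangle=\langle
b_k,h\rangle$ for all $h$ in the domain of $L^\ast$. Thus
$b_k=(r^2L)^{-k}\pi F$. Now let $h$ be bounded with compact support.
By the hypothesis on $G$, Fubini's theorem and H\"older's inequality,
\begin{align*}
 |\langle b_k,h\rangle|
 &\ls\iint_\rnz|F|\,|\psi^\ast_{M+1-k}h|\,\frac{dy\,dt}t
 \le\frac1\gamma\int_G\iint_{|x-y|<t}|F|\,|\psi^\ast_{M+1-k}h|
 \,\frac{dy\,dt}{t^{n+1}}\,dx\\
 &\le\gamma^{-1}\|w\,\ca F\|_{L^q(G)}\,
 \|w^{-1}\cs^\ast_{M+1-k,r}h\|_{q'} .
\end{align*}
Since $q'\in(p_{L^\ast},2]$, Lemma \ref{l3.1} for $L^\ast$ bounds the
last factor by a multiple of $C_w\|w^{-1}h\|_{q'}$. The estimate
follows by duality.
\end{proof}

For $\az$ in the range of $L^M$ on $L^q$, a ball $B$ and $N\ge0$, we
write
\[
 [\az]_{B,q,N}\equiv
 |B|^{-1/q}\sum_{k=0}^M\|d_B^N(r_B^2L)^{-k}\az\|_q .
\]

\begin{prop}\label{p3.1}
Let $F\in\cl^2$ and $\ca F\in L(\oz)$. Then there are at most
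countably many disjoint sets $E_j\subset\rnz$, balls $B_j$ and numbers
$\lz_j>0$ such that $F=\sum_jF\chi_{E_j}$ almost everywhere and, for
each $q\in[2,\wz p_L)$ and $N\ge0$,
\[
 [\pi(F\chi_{E_j})]_{B_j,q,N}\ls\lz_j\tau_{B_j}
 \quad\text{and}\quad
 \Lambda(\{\lz_j,B_j\})\ls\|\ca F\|_{L(\oz)} .
\]
\end{prop}

\begin{proof}
For a dyadic cube $Q$ of side $l(Q)$, let
$W_Q\equiv Q\times(\sqrt n\,l(Q),2\sqrt n\,l(Q)]$. These boxes
partition $\rnz$, and
\begin{equation}\label{box}
 Q\subset B(y,t)\quad\text{for all }(y,t)\in W_Q .
\end{equation}
For $i\in\zz$, let $O_i\equiv\{\ca F>2^i\}$, and let $\cd_i$ be the
family of dyadic cubes $Q$ with $|Q\cap O_i|>|Q|/2$. Since
$\oz(2^i)|O_i|\le\int\oz(\ca F)$, the measures $|O_i|$ are finite and
tend to $0$ as $i\to\fz$. Hence each cube of $\cd_i$ lies in a maximal
one. The maximal cubes are disjoint, so their total measure is at most
$2|O_i|$.

If $F$ does not vanish almost everywhere on $W_Q$, then $\ca F$ has a
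positive lower bound on $Q$, by \eqref{box}. Such a cube lies in
$\cd_i\setminus\cd_{i+1}$ for exactly one $i$. Let $j$ enumerate the
pairs $(i,R)$ with $R$ maximal in $\cd_i$. Let $B_j$ be the ball
concentric with $R$ of radius $2\sqrt n\,l(R)$, and put
\[
 E_j\equiv\bigcup\{W_Q:\ Q\subset R,\ Q\in\cd_i\setminus\cd_{i+1}\},
 \qquad \lz_j\equiv2^i/\tau_{B_j}.
\]
The sets $E_j$ are disjoint, and $F=\sum_jF\chi_{E_j}$ almost
everywhere.

Fix $j$ and let $G\equiv R\setminus O_{i+1}$. If
$(y,t)\in W_Q\subset E_j$, then $t\le r_{B_j}$ and, by \eqref{box},
\[
 |G\cap B(y,t)|\ge|Q\setminus O_{i+1}|\ge|Q|/2\gtrsim t^n .
\]
On $G$ we have $\ca F\le2^{i+1}$ and $d_{B_j}\le2$. So Lemma
\ref{l3.2} with $w=d_{B_j}^N$ gives
$[\pi(F\chi_{E_j})]_{B_j,q,N}\ls2^i$, which is the first estimate.
For the second, let $\kappa>0$. Then
\[
 \sum_j|B_j|\,\oz\Big(\frac{\lz_j\tau_{B_j}}\kappa\Big)
 \ls\sum_i|O_i|\,\oz\Big(\frac{2^i}\kappa\Big)
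 =\int_\rn\sum_{2^i<\ca F(x)}\oz\Big(\frac{2^i}\kappa\Big)dx
 \ls\int_\rn\oz\Big(\frac{\ca F(x)}\kappa\Big)dx,
\]
because $\oz(2^i/\kappa)\le(2^i/s)^p\oz(s/\kappa)$ for $2^i<s$.
\end{proof}

\section{Orlicz-Hardy spaces and their duals}\label{s4}

We now recall the Hardy space and the molecules of \cite{jy},
decompose the $L^2$ elements of the space, and identify its dual.

\begin{defn}\label{d4.1}
Let $\wz H\equiv\{f\in L^2:\ \cs_Lf\in L(\oz)\}$ and
$\|f\|_H\equiv\|\cs_Lf\|_{L(\oz)}$. The Orlicz-Hardy space
$H\equiv H_{\oz,L}(\rn)$ is the completion of $\wz H$.
\end{defn}

By \eqref{cal}, $\|f\|_H=0$ only for $f=0$, so $\|f_1-f_2\|_H^p$ is a
metric.

\begin{defn}\label{d4.2}
Let $q\in(p_L,\wz p_L)$ and $\ez>0$. An \emph{$(\oz,q,M,\ez)$-molecule}
adapted to a ball $B$ is a function $\az$ in the range of $L^M$ on
$L^q$ such that
\[
 \|(r_B^2L)^{-k}\az\|_{L^q(U_j(B))}\le
 2^{-j\ez}|2^jB|^{1/q}\tau_{2^jB},
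 \qquad 0\le k\le M,\ \ j\ge0 .
\]
\end{defn}

By H\"older's inequality, such an $\az$ is also an
$(\oz,s,M,\ez)$-molecule for every $s\in(p_L,q)$.

\subsection{Molecular decompositions}

\begin{lem}\label{l4.1}
Let $q\in(p_L,\wz p_L)$ and $\ez>\ez_0$.

{\rm(i)} There is $N>n(1/p-1/q)$ such that $[\az]_{B,q,N}\ls\tau_B$
for every ball $B$ and every $(\oz,q,M,\ez)$-molecule $\az$ adapted
to $B$.

{\rm(ii)} If $N=\ez+n/p$ and $[\az]_{B,q,N}\le2^{-N}\tau_B$, then
$\az$ is an $(\oz,q,M,\ez)$-molecule adapted to $B$.
\end{lem}

\begin{proof}
On $U_j(B)$ we have $2^{j-1}\le d_B\le2^{j+1}$. For (i), choose
$a>p_\oz^+$ and $N$ such that $n/p<N+n/q<\ez+n/a$. By Lemma
\ref{l2.2}(i),
\[
 [\az]_{B,q,N}\ls\tau_B\sum_{j\ge0}2^{j(N+n/q-\ez-n/a)}\ls\tau_B .
\]
In (ii), the norms on $U_j(B)$ are at most $2^{-jN}|B|^{1/q}\tau_B$,
and $2^{-jn/p}\tau_B\le\tau_{2^jB}$.
\end{proof}

\begin{lem}\label{l4.2}
Let $q\in(p_L,2]$ and $N>n(1/p-1/q)$. If $\az\in L^2$ and
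$[\az]_{B,q,N}<\fz$, then $\az\in\wz H$ and
\begin{equation}\label{one}
 \|\az\|_H\ls[\az]_{B,q,N}/\tau_B .
\end{equation}
If finitely many $\az_j\in L^2$ satisfy
$[\az_j]_{B_j,q,N}\ls\tau_{B_j}$, then
\begin{equation}\label{sum}
 \Big\|\sum_j\lz_j\az_j\Big\|_H\ls\Lambda(\{\lz_j,B_j\}).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{M}, we may decrease $N$ so that $N<2M$. Let $\az\ne0$,
$m\equiv[\az]_{B,q,N}$, $r\equiv r_B$ and $b\equiv(r^2L)^{-M}\az$.
Since $\psi_1(t)\az=(r/t)^{2M}\psi_{M+1}(t)b$,
\[
 \cs_L\az\le\cs_{1,r}\az+\sum_{i\ge0}2^{-2iM}\cs_{M+1,2^{i+1}r}b .
\]
We have $d_{\theta B}\le d_B\le\theta d_{\theta B}$ for $\theta\ge1$.
Applying Lemma \ref{l3.1} with the weights $d_B^N$ and
$d_{2^{i+1}B}^N$, we get
\[
 \|d_B^N\cs_L\az\|_q\ls
 \|d_B^N\az\|_q+\sum_{i\ge0}2^{i(N-2M)}\|d_B^Nb\|_q
 \ls|B|^{1/q}m .
\]
For $s\in\{p,1\}$ we have $N>n(1/s-1/q)$, so H\"older's inequality
gives $\int(\cs_L\az/m)^s\ls|B|$. By \eqref{type}, for every $\lz>0$,
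\[
 \int_\rn\oz(\lz\cs_L\az)\le\oz(\lz m)\int_\rn
 \left[\Big(\frac{\cs_L\az}m\Big)^p+\frac{\cs_L\az}m\right]
 \ls|B|\,\oz(\lz m).
\]
The choice $\lz=\tau_B/m$ gives \eqref{one}. Applying the same
estimate to each $\az_j$ with $\lz=|\lz_j|/\kappa$, and using the
subadditivity of $\cs_L$ and $\oz$, we obtain \eqref{sum}.
\end{proof}

The following lemma settles the questions raised by the abstract
completion.

\begin{lem}\label{l4.3}
Let $f_m\in\wz H$ converge to $f$ in $H$. Then $f=0$ in each of the
following cases:

{\rm(i)} $\ell(f)=0$ for all $\ell\in H^\ast$;

{\rm(ii)} $f_m\to0$ in $L^q$ for some $q\in(p_L,2]$.
\end{lem}

\begin{proof}
By \eqref{box}, $\|\psi_1h\|_{L^2(W_Q)}\le C_Q\inf_Q\cs_Lh\le
C_Q'\|h\|_H$ for $h\in\wz H$. Thus $h\mapsto\psi_1h$ extends to a
bounded linear map from $H$ to $L^2(W_Q)$, and $\psi_1f_m$ converges
in each $L^2(W_Q)$. The limit is $0$. In case (i), this follows by
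testing against elements of $L^2(W_Q)$, and in case (ii), from Lemma
\ref{l2.1}(i). So a subsequence of $\psi_1f_m$ tends to $0$ almost
everywhere on $\rnz$. Along this subsequence, Fatou's lemma gives
$\cs_Lf_m\le\liminf_k\cs_L(f_m-f_k)$ for each fixed $m$. A second use
of Fatou's lemma gives $\|f_m\|_H\le\sup_{k\ge m}\|f_m-f_k\|_H$, which
tends to $0$.
\end{proof}

\begin{prop}\label{p4.1}
Let $q\in(p_L,\wz p_L)$ and $\ez>\ez_0$. Every $f\in\wz H$ can be
written as $f=\sum_j\lz_j\az_j$, both in $L^2$ and in $H$, where the
$\az_j$ are $(\oz,\max\{q,2\},M,\ez)$-molecules adapted to balls $B_j$
and $\Lambda(\{\lz_j,B_j\})\ls\|f\|_H$.
\end{prop}

\begin{proof}
Apply Proposition \ref{p3.1} to $F\equiv\psi_1f$. The series
$\sum_jF\chi_{E_j}$ converges in $\cl^2$, so
$f=\sum_j\pi(F\chi_{E_j})$ in $L^2$, by \eqref{cal}. After multiplying
all $\lz_j$ by one constant, Lemma \ref{l4.1}(ii) shows that the
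functions $\az_j\equiv\lz_j^{-1}\pi(F\chi_{E_j})$ are molecules as
required. By Lemma \ref{l4.1}(i) and \eqref{sum}, both with exponent
$2$, and by Lemma \ref{l2.2}(ii), the series also converges in $H$.
Its sum there is $f$, by Lemma \ref{l4.3}(ii).
\end{proof}

\subsection{The dual space}

For $\ez>\ez_0$, let $w_\ez(x)\equiv(1+|x|)^{\ez+n/2}\rho((1+|x|)^n)$.
By Lemma \ref{l2.2}(i), this is a $1$-weight that is bounded from
below. Let $X_\ez$ be the separable Hilbert space of all $f$ in the
range of $L^M$ on $L^2$ with
\[
 \|f\|_{X_\ez}^2\equiv\sum_{k=0}^M\|w_\ez L^{-k}f\|_2^2<\fz .
\]
Let $X\equiv\bigcup_{\ez>\ez_0}X_\ez$, and let $X'$ be the space of
linear functionals on $X$ that are bounded on every $X_\ez$.

On $U_j(B_0)$, the weight $w_\ez$ is comparable to
$2^{j\ez}|2^jB_0|^{-1/2}/\tau_{2^jB_0}$. The same holds for any other
ball, with constants depending on the ball. Hence each $f\in X_\ez$ is
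$C\|f\|_{X_\ez}$ times an $(\oz,2,M,\ez)$-molecule adapted to $B_0$,
and every $(\oz,2,M,\ez)$-molecule lies in $X_{\ez'}$ for
$\ez'\in(\ez_0,\ez)$. This has two consequences. First, $X_\ez$ embeds
continuously in $\wz H$, by Lemma \ref{l4.1}(i) and \eqref{one}, and
$X$ is dense in $H$, by Proposition \ref{p4.1}. Second, the test
spaces $\mathcal M_\oz^{M,\ez}(L)$ of \cite{jy}, whose norm is a
supremum over the annuli $U_j(B_0)$ instead of a square sum, satisfy
$X_\ez\subset\mathcal M_\oz^{M,\ez}(L)\subset X_{\ez'}$ continuously.
So $X'$ is the ambient space
$\bigcap_{\ez>\ez_0}(\mathcal M_\oz^{M,\ez}(L))^\ast$ used there.

For $\sz>0$, let $D_\sz\equiv(I-e^{-\sz^2L})^M$. For $0\le k\le M$,
\[
 L^{-k}D_\sz=\Big(\int_0^{\sz^2}e^{-sL}\,ds\Big)^k(I-e^{-\sz^2L})^{M-k}.
\]
We apply Lemma \ref{l3.1} with $r=\sz$ to each factor. With the weight
$w_\ez$, this gives, for some $K_\ez>0$,
\begin{equation}\label{D1}
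 \|D_\sz u\|_{X_\ez}\ls(1+\sz)^{K_\ez}\|w_\ez u\|_2 .
\end{equation}
With the weight $d_B^N$, it gives
\begin{equation}\label{D2}
 [D_{r_B}u]_{B,2,N}\ls|B|^{-1/2}\|u\|_2
 \quad\text{for }u\in L^2\text{ supported in }B .
\end{equation}
Let $g\in X'$. By \eqref{D1} and the Riesz representation theorem,
there is a unique $g_\sz\in L^2_{\rm loc}(\rn)$ such that
\begin{equation}\label{gs}
 g(D_\sz u)=\int_\rn u\,\overline{g_\sz}
 \quad\text{whenever }w_\ez u\in L^2\text{ for some }\ez>\ez_0 .
\end{equation}
This function is what is meant by $(I-e^{-\sz^2L^\ast})^Mg$.

\begin{defn}\label{d4.3}
The space $\BMO\equiv\BMO^M_{\rho,L^\ast}(\rn)$ consists of all
$g\in X'$ such that
\[
 \|g\|_{\BMO}\equiv\sup_B\frac1{\rho(|B|)}
 \left(\frac1{|B|}\int_B|g_{r_B}|^2\right)^{1/2}<\fz .
\]
\end{defn}

\begin{lem}\label{l4.4}
Let $N>n/2$. For all $g\in\BMO$, all $\az\in X$ and all balls $B$,
\[
 |g(\az)|\ls\|g\|_{\BMO}\,[\az]_{B,2,N}/\tau_B .
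\]
\end{lem}

\begin{proof}
For $z>0$, the substitution $v=e^{-sz}$ and Euler's beta integral give
\[
 \sum_{j=0}^M\binom Mj\frac{(-1)^j}{1+jz}
 =\int_0^\fz(1-e^{-sz})^Me^{-s}\,ds
 =\frac{M!\,z^M}{\prod_{k=1}^M(1+kz)} .
\]
After multiplication by $\prod_k(1+kz)$, the equality of the outer
terms is an identity between polynomials. Let $r\equiv r_B$,
$b\equiv(r^2L)^{-M}\az$ and $u\equiv\prod_{k=1}^M(I+kr^2L)b$. Since
$\int_0^\fz e^{-jsr^2L}e^{-s}\,ds=(I+jr^2L)^{-1}$, the polynomial
identity yields
\[
 \int_0^\fz D_{r\sqrt s}\,u\;e^{-s}\,ds
 =\sum_{j=0}^M\binom Mj(-1)^j(I+jr^2L)^{-1}u
 =M!\,(r^2L)^Mb=M!\,\az
\]
in $L^2$. This is \eqref{beta}.

The function $u$ is a fixed linear combination of the functions
$(r^2L)^{-k}\az$, $0\le k\le M$. Hence
$\|d_B^Nu\|_2\ls|B|^{1/2}[\az]_{B,2,N}$, and $w_\ez u\in L^2$ if
$\az\in X_\ez$. The integrand above is continuous in $L^2$ and, by
\eqref{D1}, locally bounded in $X_\ez$, so it is weakly continuous in
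$X_\ez$. By \eqref{D1} again, the integral converges absolutely in
$X_\ez$. We may therefore apply $g$ under the integral sign, and
\eqref{gs} gives
\begin{equation}\label{pair}
 |g(\az)|\ls|B|^{1/2}[\az]_{B,2,N}
 \int_0^\fz\|d_B^{-N}g_{r\sqrt s}\|_2\,e^{-s}\,ds .
\end{equation}
Let $\sz\equiv r\sqrt s$. If $|x-y|<\sz$, then
$d_B(y)\le(1+\sqrt s)\,d_B(x)$. By Fubini's theorem, Definition
\ref{d4.3}, Lemma \ref{l2.2}(i) and $2N>n$,
\begin{align*}
 \|d_B^{-N}g_\sz\|_2^2
 &\le(1+\sqrt s)^{2N}\int_\rn d_B(y)^{-2N}
 \left(\frac1{|B(y,\sz)|}\int_{B(y,\sz)}|g_\sz|^2\right)dy\\
 &\ls(1+\sqrt s)^{2N+2n/p}\,|B|\,\rho(|B|)^2\,\|g\|_{\BMO}^2 .
\end{align*}
We insert this into \eqref{pair} and recall that
$|B|\rho(|B|)=1/\tau_B$.
\end{proof}

We can now prove the first half of \eqref{main}.

\begin{thm}\label{t4.1}
Let $\oz$ satisfy Assumption (A) and $M>\frac n2(\frac1{p_\oz}-\frac12)$.
Then restriction to $X$ is an isomorphism from
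$(H_{\oz,L}(\rn))^\ast$ onto $\BMO^M_{\rho,L^\ast}(\rn)$. More
precisely:

{\rm(i)} every $g\in\BMO$ has a unique extension $\ell\in H^\ast$, and
$\|\ell\|_{H^\ast}\ls\|g\|_{\BMO}$;

{\rm(ii)} if $\ell\in H^\ast$, then $g\equiv\ell|_X$ belongs to $\BMO$,
and $\|g\|_{\BMO}\ls\|\ell\|_{H^\ast}$.
\end{thm}

\begin{proof}
(i) Since $X$ is dense in $H$, it suffices to show that
$|g(f)|\ls\|g\|_{\BMO}\|f\|_H$ for $f\in X_\ez$, with a constant
independent of $\ez$. Let $r\ge1$ and
$F\equiv\chi_{\{t\le r/\sqrt2\}}\psi_1f$. By \eqref{cal},
$f=\pi F+P_rf$. Since $\ca F\le\cs_{1,r}f\le\cs_Lf$, Proposition
\ref{p3.1} applies to $F$; let $E_j$, $B_j$ and $\lz_j$ be as there.

By Lemma \ref{l3.1}, $w_\ez\ca F\in L^2$. By Lemma \ref{l3.2} with
$G=\rn$,
\[
 \|\pi(F\chi_E)\|_{X_\ez}\le C(r,\ez)\,\|w_\ez\,\ca(F\chi_E)\|_2
\]
for every measurable $E\subset\rnz$. Taking $E=\bigcup_{j>J}E_j$ and
using dominated convergence, we see that
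$\pi F=\sum_j\pi(F\chi_{E_j})$ in $X_\ez$. Thus Lemma \ref{l4.4} with
$N=n$, Proposition \ref{p3.1} and Lemma \ref{l2.2}(ii) give
\[
 |g(\pi F)|\le\sum_j|g(\pi(F\chi_{E_j}))|
 \ls\|g\|_{\BMO}\sum_j\lz_j\ls\|g\|_{\BMO}\|f\|_H ,
\]
with constants independent of $r$ and $\ez$.

It remains to show that $g(P_rf)\to0$ as $r\to\fz$; note that
$P_rf=f-\pi F\in X$. By Lemma \ref{l4.1}(i), $[f]_{B_0,2,N}<\fz$ for
some $N>n/2$. For $0\le k\le M$,
\[
 (r^2L)^{-k}P_rf=r^{-2M}\sum_{m=0}^{M+1}\frac1{m!}\,
 \psi_{m+M-k}(r)L^{-M}f .
\]
Since $d_{rB_0}\le d_{B_0}$, Lemma \ref{l3.1} gives
$[P_rf]_{rB_0,2,N}\ls r^{-2M-n/2}[f]_{B_0,2,N}$. Also
$\tau_{rB_0}\ge r^{-n/p}\tau_{B_0}$. Hence, by Lemma \ref{l4.4} and
\eqref{M},
\[
 |g(P_rf)|\ls r^{n(1/p-1/2)-2M}\|g\|_{\BMO}[f]_{B_0,2,N}\to0 .
\]

(ii) Each $X_\ez$ embeds continuously in $H$, so $g\in X'$. Let
$u\in L^2$ be supported in a ball $B$. By \eqref{gs}, \eqref{one} and
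\eqref{D2},
\[
 \Big|\int_Bu\,\overline{g_{r_B}}\Big|=|\ell(D_{r_B}u)|
 \ls\|\ell\|_{H^\ast}|B|^{1/2}\rho(|B|)\|u\|_2 .
\]
Taking the supremum over such $u$ with $\|u\|_2\le1$ completes the
proof.
\end{proof}

\begin{rem}\label{r4.1}
In \cite[Theorem 4.1(i)]{jy}, the functional $g$ is first defined on
finite combinations of $(\oz,2,\wz M,\ez)$-molecules with
$\wz M>M+n/4$ and $\ez>\ez_0$. For every $\wz M\ge M$, these
combinations lie in $X$, and they are dense in $H$ by Proposition
\ref{p4.1} with $\wz M$ in place of $M$. So Theorem \ref{t4.1}
contains that statement, and it also allows $\wz M=M$. Since $H$ does
not depend on $M$, the spaces $\BMO^M_{\rho,L^\ast}(\rn)$ with $M$ as
in \eqref{M} are canonically isomorphic, and they are denoted by
$\BMO_{\rho,L^\ast}(\rn)$.
\end{rem}

\section{The molecular characterization}\label{s5}

We identify $\BMO$ with $H^\ast$. The canonical map $H\to\BMO^\ast$ is
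then bounded, and it is injective by Lemma \ref{l4.3}(i). So we regard
$H$ as a subspace of $\BMO^\ast$.

Let $\ez>\ez_0$. Molecules with $q\ge2$ belong to $X$, and they act on
$\BMO$ by $g\mapsto g(\az)$. A molecule with $q<2$ need not lie in
$L^2$, and the next lemma explains how it defines an element of $H$.

\begin{lem}\label{l5.1}
Let $q\in(p_L,2]$ and $\ez>\ez_0$. For every $(\oz,q,M,\ez)$-molecule
$\az$, the functions $e^{-sL}\az$ converge in $H$ as $s\to0$, and the
limit is $\az$ if $\az\in L^2$. If each molecule is identified with
this limit, then \eqref{sum} holds for all finite families of
$(\oz,q,M,\ez)$-molecules $\az_j$ adapted to balls $B_j$.
\end{lem}

\begin{proof}
Let $\az$ be adapted to $B$. By Lemmas \ref{l4.1}(i) and \ref{l3.1},
there is $N_1>n(1/p-1/q)$ such that
\begin{equation}\label{unif}
 [e^{-sL}\az]_{B,q,N_1}\ls\tau_B,\qquad 0\le s\le r_B^2 .
\end{equation}
Strong continuity on $L^q$ gives $[\az-e^{-sL}\az]_{B,q,0}\to0$. By
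H\"older's inequality and \eqref{unif}, it follows that
$[\az-e^{-sL}\az]_{B,q,N}\to0$ for $n(1/p-1/q)<N<N_1$. Moreover,
$e^{-sL}\az\in L^2$ for $s>0$, by Lemma \ref{l2.1}(i). The first two
assertions now follow from \eqref{one}. For the last, apply
\eqref{sum} to the functions $e^{-sL}\az_j$, as \eqref{unif} permits,
and let $s\to0$.
\end{proof}

No choice is involved in this identification. By Lemma
\ref{l4.3}(ii), every Cauchy sequence in $\wz H$ that tends to $\az$
in $L^q$ has the same limit in $H$.

\begin{defn}\label{d5.1}
Let $q\in(p_L,\wz p_L)$ and $\ez>\ez_0$. The space
$H^{q,M,\ez}_{\oz,L}(\rn)$ consists of all $f\in\BMO^\ast$ that can be
written as $f=\sum_j\lz_j\az_j$ in $\BMO^\ast$, where the $\az_j$ are
$(\oz,q,M,\ez)$-molecules adapted to balls $B_j$ and
$\Lambda(\{\lz_j,B_j\})<\fz$. The quasi-norm of $f$ is the infimum of
$\Lambda(\{\lz_j,B_j\})$ over all such representations.
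\end{defn}

The convergence may be understood in the norm or in the weak-$\ast$
topology; the proof below covers both readings.

\begin{thm}\label{t5.1}
Let $\oz$ satisfy Assumption (A), $q\in(p_L,\wz p_L)$,
$M>\frac n2(\frac1{p_\oz}-\frac12)$ and
$\ez>n(\frac1{p_\oz}-\frac1{p_\oz^+})$. Then
$H_{\oz,L}(\rn)=H^{q,M,\ez}_{\oz,L}(\rn)$, with equivalent
quasi-norms.
\end{thm}

\begin{proof}
Let $\az_j$ be $(\oz,q,M,\ez)$-molecules adapted to balls $B_j$, and
suppose that $\Lambda(\{\lz_j,B_j\})$ is finite. By Lemma \ref{l5.1}
with exponent $\min\{q,2\}$ and Lemma \ref{l2.2}(ii), the series
$\sum_j\lz_j\az_j$ converges unconditionally in $H$, and its sum
satisfies \eqref{sum}. The series converges to the same element in
$\BMO^\ast$. Hence $H^{q,M,\ez}_{\oz,L}(\rn)\subset H$ and
$\|f\|_H\ls\|f\|_{H^{q,M,\ez}_{\oz,L}(\rn)}$.

Conversely, let $f\in H$. Since $\wz H$ is dense, we can write
$f=\sum_mf_m$ in $H$, with $f_m\in\wz H$ and
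$\sum_m\|f_m\|_H^p\ls\|f\|_H^p$. Decompose each $f_m$ by Proposition
\ref{p4.1}, and collect all the terms into one family
$\{\lz_j\az_j\}$. The $\az_j$ are $(\oz,q,M,\ez)$-molecules and, by
Lemma \ref{l2.2}(ii),
\[
 \Lambda(\{\lz_j,B_j\})^p\ls\sum_m\|f_m\|_H^p\ls\|f\|_H^p .
\]
By the first part of the proof, $\sum_j\lz_j\az_j$ converges
unconditionally in $H$. It may therefore be summed in blocks, and its
sum is $\sum_mf_m=f$, in $H$ and hence in $\BMO^\ast$. Thus
$f\in H^{q,M,\ez}_{\oz,L}(\rn)$ and
$\|f\|_{H^{q,M,\ez}_{\oz,L}(\rn)}\ls\|f\|_H$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{a} P. Auscher, On necessary and sufficient conditions for
$L^p$-estimates of Riesz transforms associated to elliptic operators
on $\rn$ and related estimates, Mem. Amer. Math. Soc. 186 (2007),
no. 871.

\bibitem{ae} P. Auscher and M. Egert, Boundary Value Problems and
Hardy Spaces for Elliptic Systems with Block Structure, Birkh\"auser,
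2023.

\bibitem{amr} P. Auscher, A. McIntosh and E. Russ, Hardy spaces of
differential forms on Riemannian manifolds, J. Geom. Anal. 18 (2008),
192--248.

\bibitem{bz} F. Bernicot and J. Zhao, New abstract Hardy spaces,
J. Funct. Anal. 255 (2008), 1761--1796.

\bibitem{cf} S.-Y. A. Chang and R. Fefferman, A continuous version of
duality of $H^1$ with BMO on the bidisc, Ann. of Math. (2) 112 (1980),
179--201.

\bibitem{cms} R. R. Coifman, Y. Meyer and E. M. Stein, Some new
function spaces and their applications to harmonic analysis,
J. Funct. Anal. 62 (1985), 304--335.

\bibitem{dy} X. T. Duong and L. Yan, Duality of Hardy and BMO spaces
associated with operators with heat kernel bounds, J. Amer. Math. Soc.
18 (2005), 943--973.

\bibitem{fs} C. Fefferman and E. M. Stein, $H^p$ spaces of several
variables, Acta Math. 129 (1972), 137--193.

\bibitem{fj} M. Frazier and B. Jawerth, A discrete transform and
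decompositions of distribution spaces, J. Funct. Anal. 93 (1990),
34--170.

\bibitem{hlmmy} S. Hofmann, G. Lu, D. Mitrea, M. Mitrea and L. Yan,
Hardy spaces associated to non-negative self-adjoint operators
satisfying Davies-Gaffney estimates, Mem. Amer. Math. Soc. 214 (2011),
no. 1007.

\bibitem{hm} S. Hofmann and S. Mayboroda, Hardy and BMO spaces
associated to divergence form elliptic operators, Math. Ann. 344
(2009), 37--116.

\bibitem{hmm} S. Hofmann, S. Mayboroda and A. McIntosh, Second order
elliptic operators with complex bounded measurable coefficients in
$L^p$, Sobolev and Hardy spaces, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 44
(2011), 723--800.

\bibitem{ja} S. Janson, Generalizations of Lipschitz spaces and an
application to Hardy spaces and bounded mean oscillation, Duke Math.
J. 47 (1980), 959--982.

\bibitem{jy} R. Jiang and D. Yang, New Orlicz-Hardy spaces associated
with divergence form elliptic operators, J. Funct. Anal. 258 (2010),
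1167--1224.

\bibitem{jy2} R. Jiang and D. Yang, Orlicz-Hardy spaces associated
with operators satisfying Davies-Gaffney estimates, arXiv:0903.4494.

\bibitem{lyy} Y. Liang, D. Yang and W. Yuan, Vanishing mean
oscillation spaces associated with operators satisfying Davies-Gaffney
estimates, arXiv:1107.4408.

\bibitem{mp} J. M. Martell and C. Prisuelos-Arribas, Weighted Hardy
spaces associated with elliptic operators. Part I: Weighted norm
inequalities for conical square functions, Trans. Amer. Math. Soc. 369
(2017), 4193--4233; arXiv:1406.6285.

\bibitem{msv} S. Meda, P. Sj\"ogren and M. Vallarino, On the
$H^1$-$L^1$ boundedness of operators, Proc. Amer. Math. Soc. 136
(2008), 2921--2931.

\bibitem{st} J.-O. Str\"omberg, Bounded mean oscillation with Orlicz
norms and duality of Hardy spaces, Indiana Univ. Math. J. 28 (1979),
511--544.

\bibitem{tw} M. H. Taibleson and G. Weiss, The molecular
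characterization of certain Hardy spaces, Ast\'erisque 77 (1980),
67--149.

\bibitem{v} B. E. Viviani, An atomic decomposition of the predual of
$\mathrm{BMO}(\rho)$, Rev. Mat. Iberoamericana 3 (1987), 401--425.

\bibitem{yy} D. Yang and S. Yang, Musielak-Orlicz Hardy spaces
associated with operators and their applications, arXiv:1201.5512.

\end{thebibliography}

\end{document}
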